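\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\de}{\partial}
\newcommand{\detH}{{\det}_H}

\begin{document}
\title[Anisotropic perimeter symmetrization without curvature]
{Symmetrization with respect to the anisotropic perimeter:
a proof without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the comparison theorem and of the P\'olya--Szeg\H o
inequality, with its equality case, obtained by Della Pietra and Gavitone for
the planar anisotropic Monge--Amp\`ere operator. It consists in applying
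Alexandrov's sliding of planes between two nearby levels, followed by Jensen's
inequality. It uses neither the curvature of the level lines nor elliptic
regularity, and it works on every bounded convex domain.
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be a smooth concave solution of $\det\nabla^2u=f$ in a bounded convex
domain $\Omega\subset\R^2$, vanishing on $\de\Omega$. Talenti \cite{ta}
replaced the level sets of $u$ by concentric disks of the same perimeter, and
showed that the resulting function lies below the solution of a radial problem.
The same operation lowers the Hessian integral $\int u\det\nabla^2u\,dx$; see
\cite{tso,tr}, which also treat higher dimensions, and \cite{bnt,ms,ps,sa} for
related developments.

Della Pietra and Gavitone \cite{dg} extended both facts to the operator
\[
\detH[u]=\det\nabla^2F(\nabla u)\,\det\nabla^2u,\qquad F=\tfrac12H^2,
\]
where $H$ is a norm. Here the level sets are replaced by Wulff shapes with the
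same anisotropic perimeter $P_H$, which gives a function $u^\star$ on a Wulff
shape $\Omega^\star$. Their two main results \cite[Theorems 4.1 and 5.1]{dg} are
\begin{equation}\label{goal}
I_H[u,\Omega]\ge I_H[u^\star,\Omega^\star]
\qquad\text{and}\qquad u^\star\le v,
\end{equation}
where $I_H[u,\Omega]=\int_\Omega u\,\detH[u]\,dx$ and $v$ solves the
symmetrized problem. For strictly concave $u$ they also determine when the
first inequality is an equality.

As in the Euclidean case, \eqref{goal} follows from an estimate on a single
level set,
\begin{equation}\label{keyintro}
\int_{\{u>t\}}\detH[u]\,dx\ge\frac{\kappa}{\rho'(t)^2},
\qquad \rho(t)=\frac{P_H(\{u>t\})}{2\kappa},
\end{equation}
$\kappa$ being the area of the unit Wulff shape, and the work lies in proving
\eqref{keyintro}. In \cite{dg} this takes an integration by parts formula from
\cite{cs}, an identity between cofactors and the anisotropic curvature of the
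level lines, a Reilly formula, a Gauss--Bonnet formula and a formula for
$\rho'$. Interior $C^{2,\alpha}$ regularity is then needed to apply these to
strong solutions. The equality case uses, in addition, the uniqueness of
isoperimetric sets and the argument of \cite{fv} to align their centers. The
extension to $\R^n$ in \cite{dgx}, and the recent account of the Euclidean case
in \cite{ps}, also go through curvature integrals.

Our purpose is to do without all of these tools. Let $h_t$ be the support
function of $\{u\ge t\}$. If $t+h_t(\xi)$ has positive right derivative at $t$,
then $u(x)+\xi\cdot x$ is larger somewhere inside $\{u>t\}$ than on its
boundary, so $-\xi$ is a value of $\nabla u$ there. Such vectors $\xi$ form a
star-shaped set. We measure it in polar coordinates and apply Jensen's
inequality, and this is \eqref{keyintro}. In case of equality $\de_th_t$ is a
multiple of $H$, and one integration gives the shape and the position of the
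level sets at once. The smoothness of $\de\Omega$, the $C^2$ regularity of $u$,
and the H\"older continuity and strict positivity of $f$, which are assumed in
\cite{dg}, play no role.

The ingredients are known. Estimating a gradient image by sliding planes is
Alexandrov's method \cite[Chapter 9]{gt}. Applied between the boundary and the
maximum point, it gives the bounds for $\max u$ of \cite[Section 6]{ta} and
\cite{po}. Support functions of level sets are a standard device, see for
instance \cite{ls,bcg}. Closest to our treatment of equality is the work of
Porricelli and Salerno \cite{ps}, who integrate $\de_th_t=-1/|\nabla u|$ to
obtain stability for $C^2$ solutions in the Euclidean case, after deriving
\eqref{keyintro} from curvature identities. Jensen's inequality takes the place
of H\"older's in the earlier proofs, and the passage from \eqref{keyintro} to
$u^\star\le v$ is that of \cite{ta,dg}. What we contribute is the direct proof
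of \eqref{keyintro}, and the resulting shortcut in the equality case.

Sections 2 and 3 contain three elementary lemmas, on polar coordinates and on
the operator. In Section 4 we prove \eqref{keyintro} and the
P\'olya--Szeg\H o inequality, and in Section 5 the comparison theorem.

\section{Notation and preliminaries}

As in \cite{dg}, $H$ is a norm on $\R^2$, of class $C^2$ away from the origin,
and $F=\frac12H^2$ has positive definite Hessian there. The function
\[
J(\xi)=\det\nabla^2F(\xi),\qquad\xi\ne0,
\]
is positive, continuous, even and $0$-homogeneous, hence bounded. We set
$J(0)=0$. The dual norm $H^o(x)=\max_{H(\xi)=1}x\cdot\xi$ is also $C^2$ away
from the origin, where it satisfies the usual duality relations (see e.g.\
\cite{cs})
\begin{equation}\label{dual}
x\cdot\nabla H^o(x)=H^o(x),\qquad \nabla F(\nabla H^o(x))=\frac{x}{H^o(x)}.
\end{equation}
We write $\W_r=\{H^o<r\}$, $\W=\W_1$ and $\kappa=|\W|$.

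\subsection{Anisotropic perimeter}
The facts in this subsection are classical, see \cite{sch}. A nonempty compact
convex set $K$ is determined by its support function
$h_K(\xi)=\max_{x\in K}x\cdot\xi$, which is increasing and Minkowski linear in
$K$. The support function of $\overline\W$ is $H$. If $K$ has interior points
and outer normal $\nu$, the anisotropic perimeter of $K$, or of its interior, is
\[
P_H(K)=\int_{\de K}H(\nu)\,d\mathcal H^1 .
\]
This is twice the mixed area of $K$ and $\overline\W$. In particular it is
continuous in the Hausdorff metric, $P_H(\W_r)=2\kappa r$, and the
Minkowski--Wulff inequality reads
\begin{equation}\label{wulff}
4\kappa|K|\le P_H(K)^2 .
\end{equation}

\subsection{Anisotropic polar coordinates}
Put $e_\theta=(\cos\theta,\sin\theta)$ and $\gamma(\theta)=H(e_\theta)$. Writing
the Hessian of $F(re_\theta)=\frac12r^2\gamma(\theta)^2$ in the frame
$(e_\theta,e_\theta^\perp)$, we find
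\begin{equation}\label{J}
J(e_\theta)=\det\begin{pmatrix}\gamma^2&\gamma\gamma'\\
\gamma\gamma'&\gamma^2+(\gamma')^2+\gamma\gamma''\end{pmatrix}
=\gamma^3(\gamma+\gamma'').
\end{equation}
Thus $\gamma+\gamma''>0$. On the curve $S=\{H=1\}$, parametrized by
$e_\theta/\gamma(\theta)$, we consider the measure
\[
d\sigma=\frac{\gamma(\gamma+\gamma'')}{2\kappa}\,d\theta,
\]
whose support is all of $S$. The first identity below is Cauchy's perimeter
formula for $P_H$.

\begin{lemma}\label{lempolar}
The measure $\sigma$ has mass one. If $K$ is a compact convex set with interior
points, and $g$ is a positively $1$-homogeneous Borel function, positive on $S$,
then
\begin{equation}\label{polar}
P_H(K)=2\kappa\int_Sh_K\,d\sigma,\qquad
\int_{\{g<1\}}J\,d\xi=\kappa\int_Sg^{-2}\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For the first identity we may assume, by approximation, that
$h(\theta)=h_K(e_\theta)$ is smooth with $h+h''>0$. Arc length on $\de K$ is then
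$(h+h'')\,d\theta$, so
\[
P_H(K)=\int_0^{2\pi}\gamma\,(h+h'')\,d\theta
=\int_0^{2\pi}h\,(\gamma+\gamma'')\,d\theta=2\kappa\int_Sh_K\,d\sigma .
\]
The choice $K=\overline\W$ gives $\sigma(S)=1$. The second identity follows from
\eqref{J}, since its left-hand side equals
$\frac12\int_0^{2\pi}J(e_\theta)\,g(e_\theta)^{-2}\,d\theta$.
\end{proof}

\section{The anisotropic Monge--Amp\`ere operator}

From here on $\Omega\subset\R^2$ is any bounded convex open set. We use the
class of \cite{dg},
\[
\Phi_0(\Omega)=\{u\in W^{2,2}(\Omega)\cap C^1(\overline\Omega):
\ u\text{ is concave},\ u=0\text{ on }\de\Omega\}.
\]
For $u\in\Phi_0(\Omega)$ the function $\detH[u]=J(\nabla u)\det\nabla^2u$ is
nonnegative and integrable. The value given to $J(0)$ is immaterial, because
$\nabla^2u=0$ a.e.\ on $\{\nabla u=0\}$ \cite[Lemma 7.7]{gt}. We need
Alexandrov's argument in the following form.

\begin{lemma}\label{lemslide}
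Let $u\in\Phi_0(\Omega)$, let $A\subset\Omega$ be open and nonempty, and let
$Z\subset\R^2$ be a Borel set such that
\begin{equation}\label{inside}
\max_{x\in\overline A}\,(u(x)+\xi\cdot x)>\max_{x\in\de A}\,(u(x)+\xi\cdot x)
\qquad\text{for all }\xi\in Z .
\end{equation}
Then $\int_ZJ\,d\xi\le\int_A\detH[u]\,dx$.
\end{lemma}

\begin{proof}
As $\Omega$ is a Lipschitz domain, there are $u_k\in C^\infty(\R^2)$ tending to
$u$ in $W^{2,2}(\Omega)$, hence uniformly, with $\nabla u_k\to\nabla u$ a.e.
Given $\xi\in Z$, inequality \eqref{inside} holds for $u_k$ when $k$ is large.
Then $u_k+\xi\cdot x$ has a critical point in $A$, that is,
$\xi\in-\nabla u_k(A)$. By Fatou's lemma and the area formula for the smooth maps
$-\nabla u_k$,
\[
\int_ZJ\,d\xi\le\liminf_k\int_{-\nabla u_k(A)}J\,d\xi
\le\liminf_k\int_AJ(\nabla u_k)\,|\det\nabla^2u_k|\,dx=\int_A\detH[u]\,dx .
\]
The last equality holds because $|\det\nabla^2u_k|\to\det\nabla^2u$ in $L^1$, $J$
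is bounded, and $J(\nabla u_k)\to J(\nabla u)$ a.e.\ on $\{\nabla u\ne0\}$,
outside of which $\det\nabla^2u=0$ a.e.
\end{proof}

\subsection{The operator on radial functions}
We include this computation, also made in \cite{dg}, for completeness.

\begin{lemma}\label{lemrad}
If $v=z(H^o)$ belongs to $\Phi_0(\W_R)$, then
$\int_{\W_r}\detH[v]\,dx=\kappa\,z'(r)^2$ for $0<r\le R$.
\end{lemma}

\begin{proof}
Restricting $v$ to almost any ray, we see that $z'$ is continuous on $[0,R]$ and
locally absolutely continuous on $]0,R]$. Also $z'(0)=0$, since $v$ is even.
Write $r=H^o(x)$ and $a(r)=z'(r)/r$. By \eqref{dual}, $\nabla F(\nabla v)=a(r)x$.
The Jacobian of this map is
\[
\detH[v]=\det(aI+a'\,x\otimes\nabla H^o)=a(a+ra')=\frac{z'z''}{r}
\qquad\text{a.e.}
\]
It remains to integrate against $d|\W_r|=2\kappa r\,dr$.
\end{proof}

\section{Symmetrization and the P\'olya--Szeg\H o inequality}

Let $u\in\Phi_0(\Omega)$. We leave aside the trivial case $u\equiv0$, so that
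$M=\max u>0$, and we put
\[
\Omega_t=\{x\in\Omega:u(x)>t\},\qquad K_t=\{x\in\overline\Omega:u(x)\ge t\}.
\]
For $0\le t<M$ we have $u=t$ on $\de\Omega_t$ and, by concavity,
$K_t=\overline{\Omega_t}$ and $\Omega_0=\Omega$. The following notions are those
of \cite[Definitions 4.1--4.3]{dg}.

\begin{defin}
Let $R=P_H(\Omega)/(2\kappa)$ and $\Omega^\star=\W_R$. The symmetrand of $u$ is
$u^\star(x)=w(H^o(x))$, $x\in\Omega^\star$, where
\[
w(r)=\sup\{t\in[0,M[\,:\ P_H(\Omega_t)\ge2\kappa r\},\qquad 0\le r\le R .
\]
The anisotropic Hessian integrals of $u$ and $u^\star$ are
\[
I_H[u,\Omega]=\int_\Omega u\,\detH[u]\,dx,\qquad
I_H[u^\star,\Omega^\star]=\kappa\int_0^R|w'(r)|^3\,dr .
\]
\end{defin}

For $t\in[0,M]$ set
\[
h_t=h_{K_t},\qquad\rho(t)=\int_Sh_t\,d\sigma .
\]
By Lemma \ref{lempolar}, $P_H(\Omega_t)=2\kappa\rho(t)$ for $t<M$. Let
$L=\max|\nabla u|$ and let $B$ be the closed unit disk. For $0\le s<t\le M$ and
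$0\le\lambda\le1$ we have
\[
(1-\lambda)K_s+\lambda K_t\subset K_{(1-\lambda)s+\lambda t},\qquad
K_t+\frac{t-s}{L}B\subset K_s,\qquad K_M=\bigcap_{\tau<M}K_\tau .
\]
These relations show, in turn, that $t\mapsto h_t(\xi)$ is concave, that it
decreases at rate at least $|\xi|/L$, and that it is continuous on all of
$[0,M]$. Consequently the monotone limit
\[
g_t(\xi)=\lim_{\tau\downarrow t}\frac{h_t(\xi)-h_\tau(\xi)}{\tau-t}
\ge\frac{|\xi|}{L},\qquad 0\le t<M,
\]
is finite, Borel in $(t,\xi)$ and positively $1$-homogeneous in $\xi$, and
\begin{equation}\label{g}
\int_Sg_t\,d\sigma=-\rho'(t),\qquad h_t-h_M=\int_t^Mg_s\,ds .
\end{equation}
Here $\rho'$ is the right derivative. The function $\rho$ is likewise continuous
and concave, with slope below a negative constant. Hence $w=\rho^{-1}$ on
$[\rho(M),R]$ and $w=M$ on $[0,\rho(M)]$. In particular $w$ is concave,
nonincreasing and Lipschitz, and its left derivative satisfies
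$w'(\rho(t))=1/\rho'(t)$ for $t<M$.

We can now prove \eqref{keyintro}.

\begin{prop}\label{propkey}
For every $t\in[0,M[$,
\begin{equation}\label{key}
\int_{\Omega_t}\detH[u]\,dx\ge\kappa\,w'(\rho(t))^2 .
\end{equation}
If equality holds, then $g_t=-\rho'(t)$ $\sigma$-a.e.\ on $S$.
\end{prop}

\begin{proof}
If $g_t(\xi)<1$, then $h_t(\xi)-h_\tau(\xi)<\tau-t$ for some $\tau>t$, and so
\[
\max_{K_t}\,(u+\xi\cdot x)\ \ge\ \tau+h_\tau(\xi)\ >\ t+h_t(\xi)
\ =\ \max_{\de\Omega_t}\,(u+\xi\cdot x).
\]
Thus Lemma \ref{lemslide} applies with $A=\Omega_t$ and $Z=\{g_t<1\}$. Together
with \eqref{polar}, Jensen's inequality and \eqref{g}, it gives
\[
\int_{\Omega_t}\detH[u]\,dx\ge\int_{\{g_t<1\}}J\,d\xi
=\kappa\int_Sg_t^{-2}\,d\sigma
\ge\kappa\Big(\int_Sg_t\,d\sigma\Big)^{-2}=\frac{\kappa}{\rho'(t)^2}.
\]
Since $y\mapsto y^{-2}$ is strictly convex, equality forces $g_t$ to coincide
$\sigma$-a.e.\ with its mean.
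\end{proof}

\begin{theo}\label{thps}
For every $u\in\Phi_0(\Omega)$,
\begin{equation}\label{ps}
I_H[u,\Omega]\ge I_H[u^\star,\Omega^\star].
\end{equation}
Suppose that $u$ has only one maximum point, as is the case when $u$ is strictly
concave. Then \eqref{ps} is an equality exactly when, after a translation,
$\Omega=\Omega^\star$ and $u=u^\star$.
\end{theo}

\begin{proof}
By Fubini's theorem, \eqref{key} and the substitution $t=w(r)$,
\[
I_H[u,\Omega]=\int_0^M\!\!\int_{\Omega_t}\detH[u]\,dx\,dt
\ge\kappa\int_0^Mw'(\rho(t))^2\,dt=\kappa\int_0^R|w'(r)|^3\,dr .
\]
If equality holds, it holds in \eqref{key} at almost every level. For each $t$,
Proposition \ref{propkey}, \eqref{g} and Fubini's theorem then give
$h_t-h_M=\rho(t)-\rho(M)$ $\sigma$-a.e.\ on $S$, and so on all of $S$ by
continuity. This means $h_t=h_M+(\rho(t)-\rho(M))H$, that is,
\begin{equation}\label{parallel}
K_t=K_M+(\rho(t)-\rho(M))\,\overline\W,\qquad0\le t\le M .
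\end{equation}
If $K_M$ is a point, take it as the origin. Then $\rho(M)=0$ and
$K_t=\rho(t)\overline\W$ for all $t$, so $\Omega=\Omega^\star$ and $u=u^\star$.
Conversely, if $\Omega=\Omega^\star$ and $u=u^\star$, then
$\Omega_t=\W_{\rho(t)}$, and Lemma \ref{lemrad} gives equality in \eqref{key} for
every $t$.
\end{proof}

\begin{rem}
No assumption on $K_M$ was used to reach \eqref{parallel}. So the level sets of
every extremal of \eqref{ps} are anisotropic parallel sets of its maximum set,
just as in the nonsymmetric example of \cite[Remark 4.2]{dg}.
\end{rem}

\section{The comparison result}

Let $f\in L^1(\Omega)$ be nonnegative. A strong solution of
\begin{equation}\label{pb}
\detH[u]=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\de\Omega,
\end{equation}
is a function of $\Phi_0(\Omega)$ which satisfies the equation a.e. Let $f^*$ be
the decreasing rearrangement of $f$, extended by zero beyond $|\Omega|$. We
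recall the Hardy--Littlewood inequality
\begin{equation}\label{hl}
\int_Ef\,dx\le\int_0^{|E|}f^*(s)\,ds
\qquad\text{for every measurable }E\subset\Omega .
\end{equation}
The datum of the symmetrized problem is the convex symmetrand \cite{aflt} of $f$:
\begin{equation}\label{pbsym}
\detH[v]=f^*(\kappa H^o(x)^2)\ \text{ in }\Omega^\star,\qquad
v=0\ \text{ on }\de\Omega^\star .
\end{equation}
By Lemma \ref{lemrad}, a function $v=z(H^o)\in\Phi_0(\Omega^\star)$ solves
\eqref{pbsym} if and only if $\kappa z'(r)^2=\int_0^{\kappa r^2}f^*$ for all $r$.
Since $z'\le0$ and $z(R)=0$, the radial strong solution is therefore given by
\begin{equation}\label{v}
v(x)=z(H^o(x)),\qquad
z(r)=\int_r^R\Big(\frac1\kappa\int_0^{\kappa y^2}f^*(s)\,ds\Big)^{1/2}dy .
\end{equation}
This formula defines $v$ for every $f$ as above, and it is all that we use.

\begin{theo}\label{thcomp}
Let $\Omega\subset\R^2$ be bounded, open and convex, let $u$ be a strong solution
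of \eqref{pb}, and let $v$ be the radial solution \eqref{v} of \eqref{pbsym}.
Then
\[
u^\star\le v\qquad\text{in }\Omega^\star .
\]
\end{theo}

\begin{proof}
Let $\rho(M)<r\le R$ and $t=w(r)$. Then $P_H(\Omega_t)=2\kappa r$, so
$|\Omega_t|\le\kappa r^2$ by \eqref{wulff}. From \eqref{key} and \eqref{hl},
\[
\kappa\,w'(r)^2\le\int_{\Omega_t}f\,dx\le\int_0^{\kappa r^2}f^*(s)\,ds
=\kappa\,z'(r)^2 .
\]
For $0<r\le\rho(M)$ we have $w'(r)=0$. Hence $-w'\le-z'$ on $]0,R]$. Both
functions are Lipschitz and vanish at $R$, so integration from $r$ to $R$ gives
$w(r)\le z(r)$.
\end{proof}

\end{document}
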